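# Secure Degrees of Freedom of the Gaussian Wiretap Channel with Helpers and an Adversarial Eavesdropper: Universal Blind Jamming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian wiretap channel with $M$ helpers when secrecy must hold for *every* eavesdropper channel in a compact set, and the eavesdropper may change its channel adaptively at each use. Xie and Ulukus achieved $\frac{M}{M+1}$ secure degrees of freedom (d.o.f.) without eavesdropper channel state information (CSI), but their scheme fails on a dense set of channels. We show that one blind scheme achieves positive secure d.o.f. against every compact set of fully connected channels that contains no multiple of the legitimate channel. This condition is necessary. For every such set of positive measure, we prove matching bounds showing that the secure d.o.f. is
$$\frac{M}{M+1}-\frac{\log(M+1)}{2(M+1)\log Q}+O\big((\log Q)^{-4/3}\big),$$
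where $Q$ is the size of the smallest integer relation that the eavesdropper can create among its normalized gains. Knowing these gains to $b$ bits therefore typically costs about $\frac{\log(M+1)}{2b}$ secure d.o.f. With such knowledge, no number of helpers can raise the secure d.o.f. above $\frac{b+1}{b+2}$.

## I. Introduction

The secrecy capacity of the wiretap channel was found in [1], [2], and that of its Gaussian version in [3]. In the Gaussian case it stays bounded as the power grows. Independent helpers can increase it by cooperative jamming [4]. He and Yener [5] showed that structured jamming gives positive secure d.o.f. on every known, fully connected, non-degraded channel with one helper.

Using real interference alignment [6], Xie and Ulukus [7] showed that $M$ helpers give exactly $\frac{M}{M+1}$ secure d.o.f. for almost all gains. Building on [8], they then achieved the same value with no eavesdropper CSI [9]. Extensions to fading and multi-user networks appear in [10].

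These blind schemes protect the message against *almost every* eavesdropper. An adversary, however, can choose its channel, and the channels that defeat the scheme of [9] are dense. The worst-case alternative is the arbitrarily varying eavesdropper of [11]. As noted in [10], with single antennas that model gives zero secure d.o.f., since the eavesdropper may have the legitimate receiver's channel. For this reason [10] adopts a statistical model. To our knowledge, no earlier scheme for the real single-antenna channel guarantees positive secure d.o.f. over an open set of eavesdropper gains, however small.

In this paper we remove the statistical assumption. The eavesdropper moves adaptively within an arbitrary compact set of fully connected channels. We prove the following.

1. Copying the legitimate channel is the only way to force zero secure d.o.f. Against all other sets, one scheme achieves a constant $c_M>0$. With one helper it achieves $1/8$. For comparison, [5] obtains $0.0548$ for the *known* channel in which the two receivers see the sum and the difference of the inputs.
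2. For sets of positive measure, the loss from $\frac{M}{M+1}$ is governed by a single integer $Q$. We find its leading term, including the constant.
3. The secure d.o.f. no longer tends to one as helpers are added. It is capped by the precision with which the eavesdropper's gains are known.

In [9], each transmitter jams with one PAM symbol whose size grows with the power. These symbols merge at the legitimate receiver. They also merge at any eavesdropper whose normalized gains are rational, however large the denominators.

Our scheme keeps the idea of [9] that all $M+1$ transmitters jam, but it uses many symbols of *bounded* size. Only an integer relation with small coefficients can merge such symbols. They are placed on random coefficients in several independently designed layers. The eavesdropper controls only $M+1$ real parameters, and so it can spoil only a small fraction of the layers. Layered constellations appear in [5], [12], [13], and our estimate for one layer is a collision argument familiar from projection theory [14].

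The converse combines the aligned image argument of Davoodi and Jafar [15] with a bound on the entropy of integer combinations. Such bounds were used in [12], [13] to show that rational gains reduce the d.o.f. of interference channels; see also [16]. We need the exact leading constant, and we obtain it from the multidistance chain rule and the minimization method of Gowers, Green, Manners and Tao [17].

## II. System Model and Definitions

Let $M\ge1$ and $m=M+1$. Logarithms are to base 2. Transmitter 1 has a message, and transmitters $2,\dots,m$ are helpers. Transmitter $j$ has average power at most $P$, a known gain $h_j\ne0$ to the legitimate receiver, and a gain $g_j(t)$ to the eavesdropper. We absorb $h_j$ into the input and put $\lambda_j(t)=g_j(t)/h_j$. The channel becomes
$$Y_1(t)=\sum_{j=1}^m X_j(t)+N_1(t),\qquad Y_2(t)=\sum_{j=1}^m\lambda_j(t)X_j(t)+N_2(t).\tag{1}$$
The noises are independent standard Gaussians, and $X_j$ has average power at most $h_j^2P$. The transmitters use independent private randomness.

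The vector $\lambda(t)$ lies in a nonempty compact set $\Lambda\subset(\mathbb R\setminus\{0\})^m$. Nonzero gains are also assumed in [9]. The eavesdropper knows the code, and chooses $\lambda(t)$ from its past observations and its own randomness.

The message $W$ is uniform, and boldface letters denote sequences of length $n$. A rate $R$ is achievable if there are codes of rates tending to $R$, with vanishing error probability, such that
$$\sup I(W;\mathbf Y_2,\boldsymbol\lambda)\to0 .\tag{2}$$
The supremum is over all strategies of the eavesdropper. The secrecy capacity $C_s$ is the supremum of achievable rates, and the secure d.o.f. is
$$D_s(\Lambda)=\lim_{P\to\infty}\frac{C_s}{\frac12\log P}.$$
We do not assume that the limit exists. Lower bounds refer to the lower limit and upper bounds to the upper limit.

The *height* of $\Lambda$ is
$$Q(\Lambda)=\min\{\|a\|_\infty:\ a\in\mathbb Z^m\setminus\{0\},\ a\cdot\lambda=0\text{ for some }\lambda\in\Lambda\},$$
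with $Q(\Lambda)=\infty$ if there is no such $a$. It is finite whenever $\Lambda$ has an interior point. We call $\lambda$ *degraded* if its entries are all equal, that is, if $g$ is a multiple of $h$.

We often use the fact that an integer random variable of variance $v$ has entropy at most $\frac12\log\big(2\pi e(v+\frac1{12})\big)$.

## III. Achievable Scheme against an Adversarial Eavesdropper

**Theorem 1.**

(a) *There is $c_M>0$ such that $D_s(\Lambda)\ge c_M$ whenever $\Lambda$ contains no degraded vector. One may take $c_1=1/8$. The codes do not depend on $\Lambda$.*

(b) *If $Q(\Lambda)\ge Q\ge2$, then*
$$D_s(\Lambda)\ge\frac{M}{M+1}-\frac{\log(M+1)}{2(M+1)\log Q}-O\big((\log Q)^{-4/3}\big).$$
*The implied constant depends only on $M$, and the codes depend on $\Lambda$ only through $Q$.*

Both parts follow from one construction.

**Proposition 1.** *Let $\xi=(\xi_1,\dots,\xi_m)$ have independent, finitely supported integer entries. Let $\alpha=H(\sum_j\xi_j)$, $\beta>\alpha$ and $0<\epsilon<1$. There are codes, depending only on $h,\xi,\beta,\epsilon$ and $P$, that carry $1-\alpha/\beta-2\epsilon$ d.o.f. reliably and have the following property. For each compact $\Lambda$ on which $H(\lambda\cdot\xi)>\beta$, they satisfy (2) for all sufficiently large $P$.*

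In its proof, implied constants may depend on $h,\xi,\beta,\epsilon$.

### A. The signals

Put $L_0=\lceil(m+1)/\epsilon\rceil$ and $L=\lceil L_0/\epsilon\rceil$. Let $d$ be a large integer and $B=2^{\beta d}$. The scheme uses public vectors $\theta_0,\dots,\theta_{L-1}\in[0,B]^d$, which are chosen below.

At each channel use, draw fresh independent $d\times m$ matrices $\Xi_0,\dots,\Xi_{L-1}$ whose rows are i.i.d. copies of $\xi$. Transmitter $j$ generates the $j$th columns. Set
$$U=(U_1,\dots,U_m)=\sum_{\ell=0}^{L-1}B^\ell\theta_\ell^T\Xi_\ell,\qquad X_1=V+U_1,\qquad X_j=U_j\quad(j\ge2),$$
where $V\in[0,B^L]$ carries the message.

All inputs are bounded by $CdB^L$ for a constant $C$. Take the largest $d$ with $CdB^L\le\min_j|h_j|\sqrt P$. Then $d=\Theta(\log P)$ and
$$L\log B=\tfrac12\log P-O(\log d).\tag{3}$$
The outputs are
$$Y_1=V+\sum_jU_j+N_1,\qquad Y_2=\lambda_1V+\lambda\cdot U+N_2 .$$

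Informally, each layer has room for $\beta d$ bits. At the legitimate receiver the jamming uses only $\alpha d$ of them. At the eavesdropper it has more than $\beta d$ bits of entropy, and it fills the layer unless $\theta_\ell$ happens to be bad for $\lambda$.

### B. The legitimate receiver

The sum $\sum_jU_j$ is a function of the row sums of the matrices $\Xi_\ell$, so its entropy is at most $Ld\alpha$. For uniform $V$,
$$I(V;Y_1)\ge I(V;V+N_1)-Ld\alpha\ge\Big(1-\frac\alpha\beta\Big)L\log B-O(1).\tag{4}$$

### C. The eavesdropper

For $x$ in the support of $\xi$, let $\phi_d(\lambda,x)=-\log\Pr[\,|\lambda\cdot(x-\xi)|\le1/d\,]$. Define
$$\Lambda_d=\{\lambda:\ \|\lambda\|_\infty\le d,\ \ \mathrm E\,\phi_d(\lambda,\xi)>\beta+d^{-1/4}\}.$$
The functions $\phi_d$ are uniformly bounded and lower semicontinuous in $\lambda$. Also $\mathrm E\,\phi_d(\lambda,\xi)$ increases to $H(\lambda\cdot\xi)$ as $d\to\infty$. By compactness, any $\Lambda$ as in Proposition 1 lies in $\Lambda_d$ for all large $d$. We design the scheme for $\Lambda_d$, which does not depend on $\Lambda$.

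*One layer and one eavesdropper.* Fix $\lambda\in\Lambda_d$ and put $F(\lambda,\theta)=H(\lfloor\theta^T\Xi\lambda\rfloor)$, where $\Xi$ is distributed as $\Xi_0$. Let $\mathcal E$ be the event that the values of $\phi_d(\lambda,\cdot)$ on the rows of $\Xi$ sum to at least $\beta d$. By Chebyshev's inequality, $\Pr[\mathcal E]\ge1-O(d^{-1/2})$.

Let $\Xi,\Xi'$ be independent, each conditioned on $\mathcal E$, and put $w=(\Xi-\Xi')\lambda$. The definition of $\mathcal E$ gives
$$\Pr[\|w\|_\infty\le1/d]\le\frac1{B\Pr[\mathcal E]}\le\frac2B .$$
If $\|w\|_\infty>1/d$ and $\theta$ is uniform on $[0,B]^d$, then $\Pr_\theta[|\theta^Tw|<1]\le2d/B$.

Hence the collision probability of $\lfloor\theta^T\Xi\lambda\rfloor$ given $\mathcal E$ has mean at most $4d/B$ over $\theta$. Entropy is at least minus the logarithm of the collision probability. By Markov's inequality,
$$F(\lambda,\theta)\ge\Pr[\mathcal E](1-\epsilon)\log B\ge(1-\epsilon)\log B-O(\sqrt d),\tag{5}$$
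except on a set of $\theta$ of probability at most $4dB^{-\epsilon}$.

*All eavesdroppers at once.* Choose a $1/B$-net of $\Lambda_d$ in the maximum norm, consisting of at most $(3dB)^m$ points of $\Lambda_d$. Draw $\theta_0,\dots,\theta_{L-1}$ independently and uniformly. The probability that (5) fails in $L_0$ or more layers for some net point is at most
$$(3dB)^m\,2^L\,(4dB^{-\epsilon})^{L_0}.$$
This tends to zero, since $\epsilon L_0\ge m+1$. Fix a choice of the $\theta_\ell$ for which no such failure occurs.

Moving $\lambda$ by $1/B$ changes $\theta^T\Xi\lambda$ by $O(d)$, and so changes $F$ by $O(\log d)$. Since $L_0\le\epsilon L$, we obtain
$$\sum_\ell F(\lambda,\theta_\ell)\ge(1-2\epsilon)L\log B-O(\sqrt d)\qquad\text{for every }\lambda\in\Lambda_d .\tag{6}$$

*Combining the layers.* By the chain rule,
$$h(\lambda\cdot U+N_2)-h(N_2)=\sum_\ell I(\Xi_\ell;\lambda\cdot U+N_2\mid\Xi_{\ell+1},\dots,\Xi_{L-1}).$$
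In term $\ell$, subtract the higher layers and divide by $B^\ell$. What remains is $\theta_\ell^T\Xi_\ell\lambda$ plus a disturbance of mean square $O(d^4)$. It determines $\lfloor\theta_\ell^T\Xi_\ell\lambda\rfloor$ up to $O(\log d)$ bits, so the term is at least $F(\lambda,\theta_\ell)-O(\log d)$.

Let $p(y|v,\lambda)$ be the density of $Y_2$ given $V=v$, and let $\psi$ be the $\mathcal N(0,d^2P)$ density. The second moment of $Y_2$ is $O(d^2P)$. By (3) and (6), for all $v$ and all $\lambda\in\Lambda_d$,
$$D\big(p(\cdot|v,\lambda)\,\|\,\psi\big)\le\tfrac12\log(d^2P)-h(\lambda\cdot U+N_2)+O(1)\le I_E,\tag{7}$$
where $I_E=2\epsilon L\log B+O(\sqrt d)$.

### D. The wiretap code

Fix $P$. We show that any positive $R<I(V;Y_1)-I_E$ is achievable. With (3), (4) and (7), this proves Proposition 1. We use Hayashi's privacy amplification bound [18] and seed reuse [19]. The seed is sent last, so that the eavesdropper cannot adapt to it.

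Choose $R_1$ with $R+I_E<R_1<I(V;Y_1)$, and put $n_1=\lfloor kR_1\rfloor$ and $n_2=\lfloor kR\rfloor$. The memoryless channel $V\to Y_1$ has a code of length $k$ with $2^{n_1}$ words and exponentially small maximal error. Index its words by the field of order $2^{n_1}$. For a uniform nonzero seed $\Gamma$ in this field, let $f_\Gamma(c)$ be the first $n_2$ bits of $\Gamma c$. Distinct words have equal images with probability at most $2^{-n_2}$.

Let $W=(W_1,\dots,W_k)$, with $n_2$ bits in each part. In block $i\le k$, transmitter 1 sends a uniform word $C_i\in f_\Gamma^{-1}(W_i)$. In block $k+1$ it sends the word $\Gamma$. The rate tends to $R$ and the error probability tends to zero.

Condition on the eavesdropper's private randomness. The $C_i$ are i.i.d. uniform. They and the first $k$ output blocks $Z_1,\dots,Z_k$ of the eavesdropper are jointly independent of $\Gamma$. The posterior of $(C_1,\dots,C_k)$ factors over the blocks, and the last block reveals nothing more once $\Gamma$ is given. Thus the leakage is at most
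$$\sum_{i=1}^k\big[n_2-H(W_i\mid Z_1,\dots,Z_i,\Gamma)\big].$$

Fix $Z_1,\dots,Z_{i-1}$, and write $C=C_i$ and $Z=Z_i$. For $0<\rho\le\frac12$,
$$\begin{aligned}n_2-H(f_\Gamma(C)\mid Z,\Gamma)&\le\mathrm E\log\big(1+2^{n_2}p(C|Z)\big)\\&\le\frac2\rho\,2^{-\rho(n_1-n_2)}\,\mathrm E\Big(\frac{p(Z|C)}{p(Z)}\Big)^{\rho}\\&\le\frac2\rho\,2^{-\rho(n_1-n_2)}\Big[\mathrm E\Big(\frac{p(Z|C)}{\psi^{\otimes k}(Z)}\Big)^{2\rho}\Big]^{1/2}.\end{aligned}\tag{8}$$
The first step is Jensen's inequality over $\Gamma$. The second uses $\log(1+x)\le2x^\rho/\rho$. The third is the Cauchy–Schwarz inequality, with $\mathrm E(\psi^{\otimes k}(Z)/p(Z))^{2\rho}\le1$.

For fixed $P$ we have $|\log(p(y|v,\lambda)/\psi(y))|=O(1+y^2)$, and $Y_2$ has Gaussian tails, uniformly in $v$ and $\lambda\in\Lambda_d$. A Taylor expansion and (7) give
$$\mathrm E\big[(p(Y_2|v,\lambda)/\psi(Y_2))^{2\rho}\,\big|\,v,\lambda\big]\le2^{2\rho I_E+O(\rho^2)} .$$
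Each $\lambda(t)$ is a function of the past, so this bound applies to one channel use after another. The right side of (8) is therefore $O(2^{-k\rho(R_1-R-I_E-O(\rho))})$. For small $\rho$ it is exponentially small, uniformly over strategies. This gives (2) and proves Proposition 1. ∎

### E. Proof of Theorem 1

(a) Let the $\xi_j$ be Bernoulli($p$). Suppose that the distinct entries of $\lambda$ have multiplicities $m_1,m_2,\dots$. No entry is zero, and two or more $\xi_j$ equal one with probability $O(p^2)$. Hence, uniformly in $\lambda$,
$$H(\lambda\cdot\xi)=mp\log e+\sum_im_ip\log\frac1{m_ip}+O\Big(p^2\log\frac1p\Big).$$
If $\lambda$ is not degraded, then some $m_i\le m/2$, and
$$H(\lambda\cdot\xi)-\alpha=p\sum_im_i\log\frac m{m_i}+O\Big(p^2\log\frac1p\Big)>\frac p2$$
for a small $p$ depending only on $M$. Apply Proposition 1 with $\beta=\alpha+p/2$ and small $\epsilon$.

For $M=1$, take $p=1/20$. Then $\alpha<0.4778$. If $\lambda_2=-\lambda_1$, then $H(\lambda\cdot\xi)>0.5479$. For every other non-degraded $\lambda$, the value $\lambda\cdot\xi$ determines $\xi$, so its entropy is larger still. Finally, $1-0.4778/0.5479>1/8$.

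(b) We may assume that $Q$ is large. Put $\omega=Q/\log Q$ and $h_0=\frac12\log(2\pi e\omega^2)$. To obtain $\xi_j$, condition an $\mathcal N(0,\omega^2)$ variable to have magnitude at most $Q/2-1$, and round it to the nearest integer.

Two values of $\xi_j$ differ by less than $Q$. Hence $\lambda\cdot\xi$ determines $\xi$ for every $\lambda\in\Lambda$. The entropy of a rounded variable is at least the differential entropy before rounding, and the truncation is at about $\frac12\log Q$ standard deviations. Also $\xi_j$ has variance at most $(\omega+\frac12)^2$. Therefore
$$H(\lambda\cdot\xi)\ge mh_0-O(1/\omega),\qquad\alpha\le h_0+\tfrac12\log m+O(1/\omega).$$
Since $h_0=\log Q-O(\log\log Q)$, we may choose $\beta$ with
$$\frac\alpha\beta\le\frac1m+\frac{\log m}{2m\log Q}+O\Big(\frac{\log\log Q}{(\log Q)^2}\Big).$$
Proposition 1 with $\epsilon=(\log Q)^{-2}$ completes the proof. ∎

## IV. Converse

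**Theorem 2.** *Let $Q=Q(\Lambda)$.*

(a) *$D_s(\Lambda)\le\frac M{M+1}$. If $\Lambda$ contains a degraded vector, then $D_s(\Lambda)=0$.*

(b) *If $\Lambda$ has positive Lebesgue measure and $2\le Q<\infty$, then*
$$D_s(\Lambda)\le\frac{M}{M+1}-\frac{\log(M+1)}{2(M+1)\log Q}+O\big((\log Q)^{-4/3}\big).$$

(c) *If $M\ge2$ and $2\le Q<\infty$, then*
$$D_s(\Lambda)\le\frac{M}{M+1}-\frac{M\log M}{2(M+1)^2\log Q}+O\big((\log Q)^{-4/3}\big).$$

*The implied constants depend only on $M$. The bounds hold even if secrecy means only $I(W;\mathbf Y_2)=o(n)$, uniformly over deterministic gain sequences. Parts (a) and (c) use only constant sequences.*

Part (a) is known [5], [7], and is included for completeness. Part (b) matches Theorem 1(b). Part (c) shows that, for $M\ge2$, a loss of the same order occurs in the static model of [9].

### A. The entropy of integer combinations

Let $U_1,\dots,U_r$, with $r\ge2$, be independent random vectors in $\mathbb Z^n$ of finite entropy. Put
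$$S=\sum_{i=1}^rU_i,\qquad\delta=H(S)-\frac1r\sum_{i=1}^rH(U_i)\ge0 .$$
This $\delta$ is the multidistance of [17]. Let $S_1,\dots,S_m$ be independent copies of $S$.

**Lemma 1.** *Let $c\in\mathbb Z^m\setminus\{0\}$ and $x=\log_r\|c\|_\infty$. Then*
$$H\Big(\sum_jc_jS_j\Big)\le H(S)+\big(2x+C(1+x)^{2/3}\big)\delta,$$
*where $C$ depends only on $r$ and $m$.*

*Proof.* For independent discrete $A,B$, write $\Delta(A;B)=H(A+B)-H(A)=I(B;A+B)$. This is unchanged when both arguments are multiplied by the same nonzero number. We use three inequalities:
$$\Delta(A+A';B)\le\Delta(A;B),\tag{9}$$
$$\Delta(A;-B')\le\Delta(A;B)+\Delta(B;B'),\tag{10}$$
$$\Delta\Big(\sum_iA_i;\sum_iB_i\Big)\le\sum_i\Delta(A_i;B_i).\tag{11}$$
In (9) and (10) all variables are independent. Inequality (9) is data processing [20], and it implies $\Delta(A;B+B')\le\Delta(A;B)+\Delta(A;B')$. Inequality (10) is Ruzsa's triangle inequality [21].

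In (11), the $A_i$ are independent of each other and of the tuple $(B_i)$, but the $B_i$ may be dependent. It holds because its left side is at most $I((B_i)_i;(A_i+B_i)_i)$. This is the data processing argument behind Stam's inequality [22].

*Step 1: conditioning makes repeated sums grow slowly.* Fix an integer $k\ge1$ and put $\kappa=k^{-2}$. Consider tuples $A=(A_1,\dots,A_r)$ in which each entry carries discrete side information, the $r$ pairs being independent. Let $H'$ denote entropy given all the side information, and put
$$\tau(A)=H'\Big(\sum_iA_i\Big)-\frac{1+\kappa}r\sum_iH'(A_i).$$

Write $U|T$ for the tuple $U$ with side information $T=(T_1,\dots,T_r)$. The value $\tau(U|T)$ is bounded below. Choose $T$ so that it is within $\eta>0$ of its infimum, and no larger than its value without side information. Put $u=\frac1r\sum_iH(U_i|T_i)$. The second condition reads
$$\big[H(S|T)-u\big]+\frac\kappa rI(U;T)\le\delta .\tag{12}$$
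Both terms on the left are nonnegative.

Let $A$ be a tuple independent of $U|T$. Let $T_i^*$ consist of $T_i$, the sum $U_i+A_i$, and the side information of $A_i$. By the chain rule,
$$H'(U_i)+H'(A_i)=H'(U_i+A_i)+H(U_i|T_i^*),$$
$$H'(S)+H'\Big(\sum_iA_i\Big)\ge H'\Big(S+\sum_iA_i\Big)+H(S|T^*).$$
Hence $\tau(U|T)+\tau(A)\ge\tau(U+A)+\tau(U|T^*)$. By the choice of $T$,
$$\tau(U+A)\le\tau(A)+\eta .$$
The same holds for every cyclic shift of $U|T$.

From now on each copy of $U_i$ carries its own copy of $T_i$, and $\Delta$ is computed with $H'$. Inequalities (9)–(11) remain valid by averaging. Let $S^{(t)}$ be a sum of $t$ independent copies of $S$, and let $f(t)=H'(S^{(t)})$.

Adding up $t$ copies of each cyclic shift of $U|T$ gives a tuple of $r$ independent copies of $S^{(t)}$. Its value of $\tau$ is at most $\tau(U|T)+rt\eta$. With (12), this gives
$$f(rt)-f(t)\le\delta+\kappa\big(f(t)-u\big)+rt\eta,\qquad f(1)-u\le\delta .$$
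Apart from multiples of $\eta$, the quantity $\delta+\kappa(f(t)-u)$ thus grows by a factor of at most $1+\kappa$ when $t$ is multiplied by $r$. By induction,
$$f(r^{i+1})-f(r^i)\le\gamma:=e^{4/k}\delta+O_{r,k}(\eta),\qquad0\le i<4k.\tag{13}$$
The function $f$ is nondecreasing, and it is concave by (9). Therefore
$$\Delta(S^{(t)};S^{(t')})=f(t+t')-f(t)\le\frac{2\gamma t'}t\qquad\text{for }t=r^i,\ 1\le i\le4k.\tag{14}$$

*Step 2: one digit.* Put $q=r^k$, and let $A,A'$ be independent copies of $S^{(q^2)}$. For an integer $1\le z\le q$, write $zS$ as $z$ equal summands. By (9), (11) and (14),
$$\Delta(A;zS)\le z\,\Delta(S^{(q)};S)\le2\gamma .$$
By (10), $\Delta(A;-zS)\le2\gamma+f(2)-f(1)\le3\gamma$. So for integers $|z_j|\le q$,
$$\Delta\Big(A;\sum_jz_jS_j\Big)\le3m\gamma .\tag{15}$$
Next, enlarge $A$ to a copy of $S^{(q^4)}$ and apply (11) to $qA'$ in the same way. By (13) and (14),
$$\Delta(A;qA')\le f(q^4)-f(q^2)+q\,\Delta(S^{(q^3)};A')\le(2k+2)\gamma .\tag{16}$$

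*Step 3: all digits.* Put $\nu=\lfloor x/k\rfloor+1$, and write $c_j=\sum_{i=0}^{\nu-1}z_{ij}q^i$ with $|z_{ij}|<q$. Let $A^*=\sum_{i=0}^{\nu-1}q^iA_i$, where the $A_i$ are independent copies of $A$. Adding these terms in order, (9), (13) and (16) give
$$H'(A^*)\le f(q^2)+(\nu-1)(2k+2)\gamma\le H(S)+\nu(2k+2)\gamma .$$
By (11) and (15),
$$H'\Big(\sum_jc_jS_j\Big)\le H'\Big(A^*+\sum_jc_jS_j\Big)\le H'(A^*)+3m\nu\gamma .$$
By (12), removing the side information of $S_1,\dots,S_m$ costs at most $mr\delta/\kappa$. Letting $\eta\to0$, we obtain
$$H\Big(\sum_jc_jS_j\Big)-H(S)\le\Big[\Big(\frac xk+1\Big)(2k+3m+2)e^{4/k}+mrk^2\Big]\delta .$$
Take $k=\lceil(1+x)^{1/3}\rceil$. ∎

**Lemma 2.** *Suppose that $a\cdot\lambda=0$ for a nonzero $a\in\mathbb Z^m$ with $\|a\|_\infty\le Q$, where $Q\ge2$. Then*
$$H\Big(\sum_j\lambda_jS_j\Big)\le M\,H(S)+K_r\delta,\qquad K_r=2\log_rQ+C'(\log Q)^{2/3},$$
*where $C'$ depends only on $r$ and $m$.*

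*Proof.* The lattice $\{c\in\mathbb Z^m:a\cdot c=0\}$ has rank $M$ and covolume at most $\|a\|_2$. By Minkowski's second theorem [23], it contains linearly independent vectors $c^{(1)},\dots,c^{(M)}$ with $\prod_i\|c^{(i)}\|_\infty=O_m(Q)$. The vector $\lambda$ lies in their real span. Hence $\sum_j\lambda_jS_j$ is a function of the $M$ sums $\sum_jc^{(i)}_jS_j$. Apply Lemma 1 to each of them and add. ∎

### B. An eavesdropper with fixed gains

Consider reliable and secure codes of rate $R$. Write $x\lesssim y$ for $x\le y+n\,O(\log\log P)+o(n)$, where the constants may depend on $h$ and $\Lambda$. Taking integer parts coordinatewise, define
$$\bar{\mathbf X}_j=\lfloor\mathbf X_j\rfloor,\qquad\mathbf J=\sum_{j\ge2}\bar{\mathbf X}_j,\qquad\mathbf S=\bar{\mathbf X}_1+\mathbf J,\qquad s=H(\mathbf S),\qquad\sigma=H(\mathbf S|W).$$
Given $W$, the inputs are independent. So any sum of distinct $\bar{\mathbf X}_j$ with $j\ge2$ has entropy at most $\sigma$.

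The entries of $\mathbf Y_1-\mathbf S$ have bounded mean square. Hence $I(W;\mathbf Y_1|\mathbf S)\le h(\mathbf Y_1-\mathbf S)-h(\mathbf N_1)=O(n)$. Fano's inequality and the power constraint give
$$nR\lesssim s-\sigma,\qquad s\lesssim\frac n2\log P .\tag{17}$$

For any gain sequence, put $\bar Z(t)=\lfloor\sum_j\lambda_j(t)\bar X_j(t)\rfloor$. Then $H(\bar{\mathbf Z}|\mathbf Y_2)=O(n)$, and secrecy implies
$$I(W;\bar{\mathbf Z})\lesssim0 .\tag{18}$$

For a constant sequence, (18) also holds with $\lambda/\lambda_1$ in place of $\lambda$, by rescaling $\mathbf Y_2$. So we may take $\lambda_1=1$. Then $\bar{\mathbf Z}=\bar{\mathbf X}_1+\lfloor\mathbf G\rfloor$, where $\mathbf G=\sum_{j\ge2}\lambda_j\bar{\mathbf X}_j$. Let $\mathbf J'$ be a copy of $\mathbf J$ independent of everything else. By (18) and data processing,
$$s=H(\bar{\mathbf X}_1+\mathbf J')\le H(\bar{\mathbf Z}+\mathbf J')\lesssim H(\bar{\mathbf Z}+\mathbf J'|W)\le H(\bar{\mathbf X}_1+\mathbf J'+\mathbf G\,|\,W).\tag{19}$$
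In particular,
$$s\lesssim\sigma+H(\mathbf G)\le\sigma+\sum_{j\ge2}H(\bar{\mathbf X}_j)\le m\sigma .\tag{20}$$

*Proof of (a).* The first claim follows from (17) and (20). If $\lambda$ is degraded, then $\bar{\mathbf Z}=\mathbf S$, and (17) and (18) give $nR\lesssim0$. ∎

*Proof of (c).* Choose $\lambda\in\Lambda$ with a relation of height $Q$. By (9), the right side of (19) is at most $H(\mathbf J'+\mathbf G)+\sigma-H(\mathbf J)$. Adding independent terms turns $\mathbf J'+\mathbf G$ into $\sum_j\lambda_j\mathbf J_j$, where the $\mathbf J_j$ are independent copies of $\mathbf J$. This cannot decrease entropy. Lemma 2, applied to the $r=M$ helpers, gives
$$s\lesssim M\sigma+K_M\Big(\sigma-\frac1M\sum_{j\ge2}H(\bar{\mathbf X}_j)\Big)\lesssim M\sigma+K_M\Big(\sigma-\frac{s-\sigma}M\Big),$$
where the last step uses (20). Solving for $\sigma$ and using (17),
$$D_s(\Lambda)\le\frac Mm-\frac M{m(M^2+mK_M)} .$$
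Substituting $K_M$ proves (c). ∎

### C. An eavesdropper with varying gains

Suppose that $\Lambda$ has positive measure. Draw $\lambda(t)$ i.i.d. uniformly from $\Lambda$. We claim that
$$s\lesssim H(\bar{\mathbf Z}|\boldsymbol\lambda).\tag{21}$$
This is the aligned image bound of [15]. We give its proof in our setting.

Write $(\bar{\mathbf X}_j)_j$ as a function of $\mathbf S$ and a variable $\Theta$ independent of $(\mathbf S,\boldsymbol\lambda)$. For example, let $\Theta$ list one conditional sample for each value of $\mathbf S$. Then
$$H(\bar{\mathbf Z}|\boldsymbol\lambda)\ge s-H(\mathbf S|\bar{\mathbf Z},\boldsymbol\lambda,\Theta).$$

Fix $\Theta$, and call two values $\mathbf x,\mathbf y$ of $\mathbf S$ *aligned* if they produce the same $\bar{\mathbf Z}$. The difference $v\in\mathbb Z^m$ of their inputs at time $t$ satisfies $\|v\|_2\ge|x_t-y_t|/\sqrt m$. Alignment requires $|\lambda(t)\cdot v|<1$ at every $t$. It therefore has probability at most $\prod_tC/(1+|x_t-y_t|)$, where $C$ depends on $\Lambda$.

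Apply Gibbs' inequality with weights $e^{-\|\mathbf y\|_1/\sqrt P}$ on the values aligned with $\mathbf S$, and then Jensen's inequality. This gives
$$H(\mathbf S|\bar{\mathbf Z},\boldsymbol\lambda,\Theta)\le\frac{\mathrm E\|\mathbf S\|_1}{\sqrt P}\log e+n\log\sup_{x\in\mathbb Z}\sum_{y\in\mathbb Z}\frac{Ce^{-|y|/\sqrt P}}{1+|x-y|}.$$
The first term is $O(n)$ and the sum is $O(\log P)$. This proves (21).

*Proof of (b).* Averaging (18) over gain sequences and using (21), we get $s\lesssim\sum_jH(\bar{\mathbf X}_j|W)$. Hence
$$\bar\delta:=\sigma-\frac1m\sum_jH(\bar{\mathbf X}_j|W)\lesssim\sigma-\frac sm .\tag{22}$$

The same code must also be secure against a constant $\lambda\in\Lambda$ with a relation of height $Q$. Given $W$, the sum $\bar{\mathbf X}_1+\mathbf J'$ is a copy of $\mathbf S$. After adding independent terms, the right side of (19) is at most $H(\sum_j\lambda_j\mathbf S_j|W)$, where the $\mathbf S_j$ are conditionally independent copies of $\mathbf S$.

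Apply Lemma 2 with $r=m$ for each value of $W$, and average. With (22),
$$s\lesssim M\sigma+K_m\bar\delta\lesssim M\sigma+K_m\Big(\sigma-\frac sm\Big).$$
Solving for $\sigma$ and using (17),
$$D_s(\Lambda)\le\frac Mm-\frac1{m(M+K_m)} .\tag{23}$$
Substituting $K_m=2\log Q/\log m+O((\log Q)^{2/3})$ proves (b). ∎

The loss in (23) is strictly positive for every finite height; for height one, apply Lemma 2 with $Q=2$. Together with Theorem 1(b), this shows that a set of positive measure has $D_s(\Lambda)=\frac M{M+1}$ if and only if $Q(\Lambda)=\infty$.

## V. Eavesdropper CSI of Finite Precision

Knowing each normalized gain to $b$ bits confines $\lambda$ to a cube of side $2^{-b}$.

**Theorem 3.**

(a) *Fix $M$. For almost every $\lambda^0$, the cube $\Lambda$ of side $2^{-b}$ centered at $\lambda^0$ satisfies*
$$D_s(\Lambda)=\frac M{M+1}-(1+o(1))\frac{\log(M+1)}{2b}\qquad\text{as }b\to\infty .$$

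(b) *Let $b\ge2$ be an integer. For every $M$, if $\Lambda$ contains a cube of side $2^{-b}$ lying in $[-1,1]^m$, then $D_s(\Lambda)\le1-\frac1{b+2}$, even for a static eavesdropper. For a suitable $M$, some such cube has $D_s\ge1-\frac{2e}{b-1}$.*

*Proof.* (a) The cube meets the hyperplane $a\cdot\lambda=0$ exactly when $|a\cdot\lambda^0|\le2^{-b-1}\|a\|_1$. By the Borel–Cantelli lemma, for almost every $\lambda^0$ and every $\eta\in(0,1)$ there is $c>0$ with
$$|a\cdot\lambda^0|\ge c\|a\|_\infty^{-M-\eta}\qquad\text{for all }a\in\mathbb Z^m\setminus\{0\}.\tag{24}$$
This gives $\log Q(\Lambda)\ge b/(m+\eta)-O(1)$.

By the pigeonhole principle, for each $N$ there is $a\ne0$ with $\|a\|_\infty\le N$ and $|a\cdot\lambda^0|=O(N^{-M})$. By (24), $\|a\|_\infty$ is at least a constant times $N^{1-\eta}$. So $|a\cdot\lambda^0|/\|a\|_1=O(N^{-m+\eta})$, and $\log Q(\Lambda)\le b/(m-\eta)+O(1)$. Thus $\log Q(\Lambda)=(1+o(1))b/m$. Now apply Theorems 1(b) and 2(b).

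(b) The cube contains a point $\lambda$ such that every $2^b\lambda_j$ is an integer in $[-2^b,2^b)$. Write these integers in two's complement with $b+1$ bits. Then $\mathbf G$ is a function of $b+1$ sums of distinct helper inputs, one for each bit. So $H(\mathbf G)\le(b+1)\sigma$, and the first inequality in (20) gives $s\lesssim(b+2)\sigma$. The upper bound follows from (17).

For the lower bound, take $m=2^{b-1}$ and $\lambda_j\in[(2j-1)2^{-b},\,2j\,2^{-b}]$. Let the $\xi_j$ be Bernoulli($1/m$). Their sum is a nonnegative integer of mean one, so $\alpha\le2$. With probability greater than $1/e$, exactly one $\xi_j$ equals one, and then $\lambda\cdot\xi$ identifies it. Hence $H(\lambda\cdot\xi)>(b-1)/e$, and Proposition 1 applies. ∎

Finally, we show that eavesdropper CSI can strictly increase the secure d.o.f., and that Theorem 2(b) fails without its hypothesis on the measure. Let $M=1$ and $\lambda=(1,q)$ for a large integer $q$, and put $k=\lfloor\sqrt q\rfloor$. Let $V_\ell,A_\ell$ be uniform on $\{0,\dots,q-1\}$ and $C_\ell$ uniform on $\{0,\dots,k-1\}$, all independent. Put $V=(V_\ell)_\ell$ and send
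$$X_1=\sum_{\ell=0}^{L-1}q^{2\ell+1}(V_\ell+qC_\ell),\qquad X_2=\sum_{\ell=0}^{L-1}q^{2\ell}A_\ell .$$

Then $H(X_1+X_2)\ge2L\log q$ and $H(X_1+X_2|V)\le(L+1)\log(q+k)$. At the eavesdropper,
$$I(V;Y_2)\le\sum_\ell I(V_\ell;V_\ell+A_\ell+qC_\ell)\le L\log(1+1/k).$$
The rate $I(V;Y_1)-I(V;Y_2)$ is achievable [2], and the noise at the legitimate receiver costs $O(1)$ bits. Letting $L\to\infty$ gives $D_s(\{\lambda\})\ge\frac12-O(q^{-1/2})$, although $Q(\{\lambda\})=q$.

In a small enough cube around $(1,q)$, every point is either a multiple of $(1,q)$ or has height at least $q^2$. Each point, if known, therefore loses at most $(1+o(1))/(8\log q)$ secure d.o.f. The cube as a whole has height $q$ and loses $(1+o(1))/(4\log q)$.

## VI. Conclusions

Blind cooperative jamming needs no statistical model of the eavesdropper. Over compact sets of fully connected channels, the secure d.o.f. against an adaptive eavesdropper is positive exactly when the eavesdropper cannot copy the legitimate channel. For sets of positive measure, the worst-case guarantee costs asymptotically $\frac{\log(M+1)}{2(M+1)\log Q}$ secure d.o.f., and jamming with rounded Gaussian symbols attains this cost.

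The exact value of $D_s$ at a fixed finite height remains open. For an unknown static eavesdropper, we have determined the loss only up to a constant factor, and only for $M\ge2$; that factor tends to one as $M$ grows. All our results are asymptotic in the power and, like [9], assume exact knowledge of the legitimate channel.
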